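\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\def\R{\mathbb R}
\def\p{\partial}
\def\ep{\varepsilon}
\def\g{\gamma}
\def\l{\lambda}
\def\Sm{S_{-\infty}}
\def\Rm{R_{-\infty}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Existence and Uniqueness of Traveling Waves in a Kermack--McKendrick SIR Model with Arbitrary Diffusion Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the traveling waves of the diffusive SIR model with standard incidence $\beta SI/(S+I+R)$. For arbitrary positive diffusion rates, a wave of speed $c$ invading the susceptible state exists if and only if $R_0>1$ and $c\ge c^*$, where $c^*$ is the linear speed, and this wave is unique up to translation. Wang and Wang had obtained existence for $c>c^*$ and $d_3<2d_2$. The classification extends to a large class of incidence functions. We also prove that the density of individuals who escape infection increases strictly with the mobility of the susceptible and recovered classes, find its sharp upper bound, and locate the front of a localized outbreak up to a bounded error. The main tool is a comparison principle that appears when the cumulative infection is taken as the independent variable.
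\end{abstract}

\section{The diffusive SIR model and its incidence function}

The outbreak model of Kermack and McKendrick \cite{KM} divides a population into susceptible, infective and recovered individuals, with densities $S$, $I$ and $R$, and neglects births and natural deaths. When the total density $N=S+I+R$ varies, the rate of new infections is commonly written as $C(N)SI/N$, where $C(N)$ is the contact rate. If all three classes move at random, one obtains a system of the form
\begin{equation}\label{pde}
\begin{aligned}
\p_tS&=d_1\p_{xx}S-h(S,I,R)I,\\
\p_tI&=d_2\p_{xx}I+h(S,I,R)I-kI,\\
\p_tR&=d_3\p_{xx}R+\g I.
\end{aligned}
\end{equation}
Here $d_1,d_2,d_3>0$ are the diffusion rates, $\g>0$ is the recovery rate, $\delta\ge0$ is the rate of death or quarantine, and $k:=\g+\delta$. Our main concern is standard incidence,
\begin{equation}\label{std}
h(S,I,R)=\frac{\beta S}{S+I+R},\qquad \beta>0,
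\end{equation}
for which the basic reproduction number is $R_0=\beta/k$. Our analysis of waves uses only the following properties.
\begin{itemize}
\item[(H)] The function $h$ is $C^1$ on an open set containing $\Omega:=[0,\infty)^3\setminus\{0\}$. On $\Omega$ we have $h(0,I,R)=0$, $h_S\ge0$, $h_I\le0$ and $h_R\le0$. Moreover $h_S>0$ whenever $R>0$.
\end{itemize}
These hold for $h=C(N)S/N$ if $C\in C^1(0,\infty)$ is positive and nondecreasing and $C(N)/N$ is nonincreasing. This covers (\ref{std}), mass action and the power laws between them. They also hold for the saturated incidence $h=\beta S/(1+aI)$, $a\ge0$.

Much is known when $R$ does not enter the incidence. If the susceptibles do not move, the mass-action model reduces to a scalar equation for the cumulative infection. This leads to a complete description of the waves and of their role in the initial value problem; see \cite{Ka,Br,DG} and the recent work \cite{GIM}. For mobile susceptibles, Hosono and Ilyas \cite{HI} constructed mass-action waves by shooting. Huang proved existence \cite{Hu1} and uniqueness \cite{Hu2} for two-component systems with incidence $f(S)I$, and \cite{Hu2} is the closest predecessor of our uniqueness theorem. For the incidence $\beta SI/(S+I)$, waves with supercritical speed were found in \cite{WWW} and a wave with critical speed in \cite{ZXWS}.

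The three-component problem (\ref{pde})--(\ref{std}) was studied by Wang and Wang \cite{WW}. By Schauder's theorem they obtained a wave for each $c>c^*=2\sqrt{d_2(\beta-k)}$, provided that $R_0>1$ and $d_3<2d_2$. They also excluded waves when $c<c^*$ or $R_0\le1$. Existence theorems, some of which include the critical speed, have since been proved for related models with nonlocal dispersal, delay or more compartments; see for example \cite{LY,WZZT,LWZ}. We know of no uniqueness theorem for a diffusive model of type (\ref{pde}) in which $R$ enters the incidence.

\section{Traveling Wave Solutions}

Fix $\Sm>0$ and $\Rm\ge0$. A solution of (\ref{pde}) that depends only on $\xi=x+ct$ satisfies
\begin{equation}\label{tw}
cS'=d_1S''-hI,\qquad cI'=d_2I''+(h-k)I,\qquad cR'=d_3R''+\g I.
\end{equation}
A \emph{traveling wave} with speed $c$ is a bounded $C^2$ solution $(S,I,R):\R\to\Omega$ of (\ref{tw}) such that
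$$I\not\equiv0,\qquad (S,I,R)(-\infty)=(\Sm,0,\Rm).$$
No limit at $+\infty$ is prescribed or assumed to exist.

Let $h_0:=h(\Sm,0,\Rm)$. Linearizing the second equation at $-\infty$ leads to
\begin{equation}\label{char}
d_2\l^2-c\l+h_0-k=0.
\end{equation}
If $h_0>k$, this equation has positive roots $\l_0\le\l_1$ exactly when $c\ge c^*:=2\sqrt{d_2(h_0-k)}$. For the model of \cite{WW} our result is the following.

\begin{thm}\label{thm1}
Let $h$ be given by (\ref{std}) and let $\Rm=0$. For all $d_1,d_2,d_3>0$, a traveling wave with speed $c\in\R$ exists if and only if
$$R_0>1\quad\text{and}\quad c\ge c^*=2\sqrt{d_2(\beta-\g-\delta)}.$$
For each such $c$ the wave is unique up to translation. Its limit $S_\infty=S(+\infty)$ satisfies
$$0<S_\infty<\frac{\g}{\beta-\delta}\,\Sm .$$
With the other parameters fixed, $S_\infty$ is strictly increasing in $d_1$ and in $d_3$, and it tends to the upper bound as $\min\{d_1,d_3\}\to\infty$.
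\end{thm}

To state the general version, put
$$\varphi(L):=h(\Sm-kL,\,0,\,\Rm+\g L),\qquad 0\le L\le L^*:=\Sm/k.$$
By (H), $\varphi$ decreases strictly from $h_0$ to $0$. When $h_0>k$, let $L_*\in(0,L^*)$ be the solution of $\varphi(L_*)=k$. This is the herd immunity threshold.

\begin{thm}\label{thm2}
Assume (H) and let $c>0$.
\begin{itemize}
\item[(i)] A traveling wave with speed $c$ exists if and only if $h_0>k$ and $c\ge c^*$. It is unique up to translation.
\item[(ii)] The wave satisfies $S'<0<R'$, and $I$ is positive with exactly one critical point. There is $L\in(L_*,L^*)$ such that $I<kL$ and
\begin{equation}\label{final}
(S,I,R)(+\infty)=(\Sm-kL,\,0,\,\Rm+\g L),\qquad \int_\R hI\,d\xi=k\int_\R I\,d\xi=ckL.
\end{equation}
For some $A>0$, as $\xi\to-\infty$, we have $I\sim Ae^{\l_0\xi}$ if $c>c^*$ and $I\sim A|\xi|e^{\l_0\xi}$ if $c=c^*$.
\item[(iii)] The number $L$ is strictly decreasing in $d_1$ and nonincreasing in $d_3$. It is strictly decreasing in $d_3$ if $h_R<0$ for $S>0$. Moreover $L\to L_*$ as $\min\{d_1,d_3\}\to\infty$.
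\end{itemize}
\end{thm}

In the setting of Theorem \ref{thm1} we have $h_0=\beta$, $\Sm-kL_*=\g\Sm/(\beta-\delta)$, and $h_R<0$ for $S>0$. Thus Theorem \ref{thm1} follows from Theorem \ref{thm2} once the speeds $c\le0$ are excluded, which is done in Proposition \ref{nonex}.

Our last theorem shows that $c^*$ is also the speed of an actual outbreak, with the logarithmic delay that Bramson \cite{Bra} found for the Fisher--KPP equation.

\begin{thm}\label{thm3}
Let $h$ be given by (\ref{std}), with $R_0>1$ and arbitrary $d_1,d_2,d_3>0$. Let $(S,I,R)$ solve (\ref{pde}) with initial data $(\Sm,I_0,0)$, where $I_0\ge0$ is continuous, compactly supported and not identically zero. Put
$$\l^*:=\sqrt{(\beta-k)/d_2},\qquad m(t):=c^*t-\frac{3}{2\l^*}\ln\big((\beta-k)t\big).$$
There are $C,T,y_0>0$ such that, for $t\ge T$ and $|x|=m(t)+y$,
\begin{align*}
I(x,t)&\le C(1+y)e^{-\l^*y}&&\text{if } y\ge0,\\
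I(x,t)&\ge C^{-1}ye^{-\l^*y}&&\text{if } y_0\le y\le\sqrt{d_2t}.
\end{align*}
In particular, for every small $\vartheta>0$ the extreme points of $\{x:I(x,t)\ge\vartheta\}$ are $\pm m(t)+O(1)$ as $t\to\infty$.
\end{thm}

\section{Existence of traveling waves}\label{sec-ex}

In this section $h_0>k$ and $c\ge c^*$. Like \cite{HI,Hu1} we use a shooting argument. We start from the state behind the wave and use the final size $L\in(L_*,L^*)$ as the parameter.

Put $\tau=-\xi/c$ and $\ep_j=d_j/c^2$, and let a dot denote $d/d\tau$. Write
\begin{equation}\label{scale}
S=\Sm-Ls,\qquad I=Li,\qquad R=\Rm+Lr,
\end{equation}
and
$$H=H_L(s,i,r):=h(\Sm-Ls,\,Li,\,\Rm+Lr).$$
For $0\le s\le k$ and $i,r\ge0$, the function $H$ is nonincreasing in each of $L,s,i,r$. System (\ref{tw}) becomes
\begin{equation}\label{second}
\ep_1\ddot s+\dot s=-Hi,\qquad \ep_2\ddot i+\dot i=(k-H)i,\qquad \ep_3\ddot r+\dot r=-\g i.
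\end{equation}
We study an integrated form of it, for $X=(u,g,i,s,r)$:
\begin{equation}\label{sys}
\begin{gathered}
\dot u=i,\qquad \dot g=(k-H)i,\qquad \ep_2\dot i=g-i,\\
\ep_1\dot s=k(1-u)+g-s,\qquad \ep_3\dot r=\g(1-u)-r.
\end{gathered}
\end{equation}
Differentiating the last three equations gives (\ref{second}). We look for an orbit from $E:=(0,0,0,k,\g)$ to $(1,0,0,0,0)$.

Let $\theta:=k-\varphi(L)\in(0,k)$. The eigenvalues of the linearization of (\ref{sys}) at $E$ are $0$, $-1/\ep_1$, $-1/\ep_3$ and the two roots of $\ep_2\mu^2+\mu=\theta$. Exactly one of them, $\mu$, is positive, and its eigenvector is
$$v=\Big(1,\ \theta,\ \mu,\ -\frac{k-\theta}{1+\ep_1\mu},\ -\frac{\g}{1+\ep_3\mu}\Big).$$

We use the unstable manifold theorem in the following form \cite[Ch.~IX, \S6]{Ha}. Suppose that the Jacobian of a $C^1$ vector field at an equilibrium has one simple positive eigenvalue, and that all its other eigenvalues have nonpositive real part. Then exactly two nonconstant orbits converge exponentially to the equilibrium in backward time, and they are tangent to the eigenvector from opposite sides.

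Let $X_L$ be the one with $X_L-E=uv+o(u)$ and $u>0$ as $\tau\to-\infty$. Near $E$ it is the fixed point of Perron's integral operator, which is a contraction in the norm $\sup_{\tau\le0}e^{-\eta\tau}|X-E|$ for $0<\eta<\mu$, locally uniformly in $L$. Hence, with a suitable choice of the origin of $\tau$, the solution $X_L$ depends continuously on $L$, uniformly on each half-line $(-\infty,\tau_1]$ on which it is defined.

The condition $c\ge c^*$ enters as follows. The numbers $\nu_j:=c\l_j$ satisfy $\nu_0+\nu_1=1/\ep_2$ and $\ep_2\nu_0\nu_1=h_0-k$. With $\kappa:=\ep_2\nu_1\in[\frac12,1)$ and $q:=g-\kappa i$, system (\ref{sys}) gives
\begin{equation}\label{iq}
\dot i+\nu_0i=q/\ep_2,\qquad \dot q+\nu_1q=(h_0-H)i.
\end{equation}
Define the bounded open set
$$D:=\{0<u<1,\quad 0<\kappa i<g,\quad k(1-u)+g<s<k,\quad \g(1-u)<r<\g\}.$$
The next two lemmas are proved in the Appendix.

\begin{lem}\label{lem-D}
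The solution $X_L$ lies in $D$ on a maximal interval $(-\infty,\omega)$. On this interval $\dot u>0$, $\dot s<0$, $\dot r<0$ and $0<H\le h_0$. One of the following holds:
\begin{itemize}
\item[(a)] $\omega<\infty$, $u(\omega)=1$ and $\dot u(\omega)>0$;
\item[(b)] $\omega=\infty$ and $X_L\to(u_\infty,0,0,k(1-u_\infty),\g(1-u_\infty))$ for some $u_\infty\in(0,1]$.
\end{itemize}
Furthermore, $\dot i>0$ near $-\infty$. If $\dot i$ has a first zero $\tau_1<\omega$, then $\dot i<0$, $H>k$ and $\dot H>0$ on $(\tau_1,\omega)$.
\end{lem}

Since $\dot u>0$ on $(-\infty,\omega)$, we may take $u$ as the independent variable. The functions $g,i,s,r$ are then continuous at $u=0$, with values $0,0,k,\g$, and
\begin{equation}\label{usys}
\begin{gathered}
\frac{dg}{du}=k-H,\qquad \ep_2i\frac{di}{du}=g-i,\\
\ep_1i\frac{ds}{du}=k(1-u)+g-s,\qquad \ep_3i\frac{dr}{du}=\g(1-u)-r.
\end{gathered}
\end{equation}
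Let $\mathcal O$ be the set of $L\in(L_*,L^*)$ for which (a) holds. Let $\mathcal U$ be the set for which (b) holds with $u_\infty<1$.

\begin{lem}\label{lem-open}
The sets $\mathcal O$ and $\mathcal U$ are open and nonempty.
\end{lem}

\begin{prop}\label{exist}
There is a traveling wave with speed $c$ that has all the properties in Theorem \ref{thm2}(ii).
\end{prop}

\begin{proof}
The disjoint sets $\mathcal O$ and $\mathcal U$ cannot cover the interval $(L_*,L^*)$, by Lemma \ref{lem-open}. So for some $L$, alternative (b) holds with $u_\infty=1$. Then (\ref{scale}) defines a traveling wave with the limits in (\ref{final}). The integral identities follow from $\int i\,d\tau=1$ and $\int(k-H)i\,d\tau=0$.

Lemma \ref{lem-D} gives the signs of $S'$, $I$ and $R'$. Since $i$ vanishes at both ends, $\dot i$ has a zero, and by the same lemma it has only one. In $D$ we have $g<k$, so $\ep_2\dot i+i<k$ and hence $i<k$.

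It remains to find the behavior as $\tau\to\infty$. Regard (\ref{iq}) as a linear system for $(i,q)$. Its matrix converges to one with eigenvalues $-\nu_0$ and $-\nu_1$, so $i$ and $q$ are $O(e^{-(\nu_0-\eta)\tau})$ for every $\eta>0$. By (\ref{sys}), $1-u$, $s$ and $r$ also decay exponentially, and so does $h_0-H$. Therefore
$$0\le(h_0-H)i=O(e^{-(\nu_0+\eta_0)\tau})\quad\text{for some }\eta_0>0.$$
The positive function $e^{\nu_0\tau}i$ has derivative $e^{\nu_0\tau}q/\ep_2>0$. If $\nu_1>\nu_0$, the second equation in (\ref{iq}) shows that this derivative is integrable. So $e^{\nu_0\tau}i$ has a finite positive limit. If $\nu_1=\nu_0$, the same equation shows that $e^{\nu_0\tau}q$ is nondecreasing and bounded. So $e^{\nu_0\tau}i/\tau$ has a finite positive limit. Since $e^{-\nu_0\tau}=e^{\l_0\xi}$, the proof is complete.
\end{proof}

\section{Non-existence of traveling waves}

We first collect properties shared by all waves. The proof is in the Appendix.

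\begin{lem}\label{lem-apriori}
Suppose that $(S,I,R)$ is a traveling wave with speed $c>0$. Then $h_0>k$, $I>0$, $S'<0<R'$, and $S',I',R'$ tend to zero at $\pm\infty$. Moreover (\ref{final}) holds for some $L\in(L_*,L^*)$.
\end{lem}

For standard incidence, $\Rm=0$ and positive speeds, the next statement is due to \cite{WW}, where the Laplace transform is used.

\begin{prop}\label{nonex}
There is no traveling wave with speed $c>0$ if $h_0\le k$, or if $h_0>k$ and $c<c^*$. If $\Rm=0$, there is no traveling wave with speed $c\le0$.
\end{prop}

\begin{proof}
The case $h_0\le k$ is excluded by Lemma \ref{lem-apriori}. If $0<c<c^*$, the positive function $z=e^{-c\xi/(2d_2)}I$ solves
$$d_2z''+\Big(h-k-\frac{c^2}{4d_2}\Big)z=0.$$
The coefficient of $z$ has a positive limit at $-\infty$. By Sturm's comparison theorem $z$ has a zero, which is a contradiction.

Now let $c\le0$ and $\Rm=0$. By (\ref{tw}), $e^{-c\xi/d_3}R'$ is nonincreasing. If $R'(\xi_0)>0$, then $R'\ge R'(\xi_0)$ on $(-\infty,\xi_0]$, and $R$ is unbounded. Hence $R'\le0$. Since $R\ge0$ and $R(-\infty)=0$, we get $R\equiv0$ and then $I\equiv0$.
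\end{proof}

\section{Uniqueness and final size}

Again let $h_0>k$ and $c\ge c^*$. We shall use the following elementary fact several times: a function that is continuous on $[0,b]$, vanishes at $0$, and has a nonpositive derivative wherever it is positive, is nonpositive.

As a first application, let $(g,i)$ and $(\tilde g,\tilde i)$ satisfy the second equation of (\ref{usys}), with $i,\tilde i\ge0$ and $i(0)=\tilde i(0)=0$. Then $\frac{\ep_2}{2}\frac{d}{du}(i^2-\tilde i^{\,2})=(g-\tilde g)-(i-\tilde i)$, and so
\begin{equation}\label{gi}
g\le\tilde g\ \text{ on }[0,b]\quad\Longrightarrow\quad i\le\tilde i\ \text{ on }[0,b].
\end{equation}
Comparison with a linear function gives, for $\sigma>0$,
\begin{equation}\label{lin}
g\ge\sigma u\ \text{ on }[0,b]\quad\Longrightarrow\quad i\ge au\ \text{ on }[0,b],\qquad\text{where } a>0,\ \ \ep_2a^2+a=\sigma.
\end{equation}

\begin{lem}\label{lem-orbit}
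Every traveling wave with speed $c$ is obtained through (\ref{scale}) from a translate of some $X_L$ with $u_\infty=1$. In particular
\begin{equation}\label{balance}
\int_0^1H\,du=k.
\end{equation}
\end{lem}

\begin{proof}
Take $L$ from Lemma \ref{lem-apriori} and define $s,i,r$ by (\ref{scale}). Put $u=\int_{-\infty}^\tau i$ and $g=i+\ep_2\dot i$. Integrating (\ref{second}) from $-\infty$ shows that $X=(u,g,i,s,r)$ solves (\ref{sys}). Also $X(-\infty)=E$, $u(\infty)=1$ and $g(\infty)=0$, which gives (\ref{balance}).

We must check that $X\to E$ exponentially. For small $u$ we have $\theta/2\le k-H\le k$, so $\theta u/2\le g\le ku$. By (\ref{lin}), $\dot u=i\ge au$ for some $a>0$, and hence $u=O(e^{a\tau})$ as $\tau\to-\infty$. From $\ep_2\dot i+i=g$ we get $i\le ku$. From $\dot s<0$, $\dot r<0$ and (\ref{sys}) we get $0<k-s<ku$ and $0<\g-r<\g u$. Thus $X-E=O(e^{a\tau})$, and $X$ is a translate of $X_L$.
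\end{proof}

The key observation is that orbits are ordered when they are compared at equal values of $u$, although (\ref{pde}) has no comparison principle.

\begin{lem}\label{lem-comp}
Let $X$ and $\tilde X$ be the orbits of Section \ref{sec-ex} for the parameters $(L,\ep_1,\ep_2,\ep_3)$ and $(\tilde L,\tilde\ep_1,\ep_2,\tilde\ep_3)$. Suppose that $L<\tilde L$, $\ep_1\le\tilde\ep_1$ and $\ep_3\le\tilde\ep_3$. Then, at each value of $u$ that both orbits attain in $D$,
$$H>\tilde H,\qquad i\le\tilde i,\qquad s\le\tilde s,\qquad r\le\tilde r.$$
\end{lem}

\begin{proof}
At $u=0$ we have $H=\varphi(L)>\varphi(\tilde L)=\tilde H$. Let $b>0$ be a value attained by both orbits such that $H>\tilde H$ on $[0,b)$. On $[0,b]$ we have $g\le\tilde g$ by (\ref{usys}), and then $i\le\tilde i$ by (\ref{gi}). Since $d\tilde s/du<0$ and $\ep_1i\le\tilde\ep_1\tilde i$,
$$\ep_1i\,\frac{d(s-\tilde s)}{du}\le\ep_1i\frac{ds}{du}-\tilde\ep_1\tilde i\frac{d\tilde s}{du}=(g-\tilde g)-(s-\tilde s)\le-(s-\tilde s).$$
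Hence $s\le\tilde s$ on $[0,b]$. Likewise $d\tilde r/du<0$ gives $\ep_3i\,d(r-\tilde r)/du\le-(r-\tilde r)$, so $r\le\tilde r$.

At $u=b$ we therefore have $0<Ls<\tilde L\tilde s$, $Li\le\tilde L\tilde i$ and $0<Lr\le\tilde L\tilde r$. By (H), $H(b)>\tilde H(b)$. So $H-\tilde H$ has no first zero, and the lemma follows.
\end{proof}

\begin{prop}\label{unique}
The traveling wave with speed $c$ is unique up to translation, and Theorem \ref{thm2}(iii) holds.
\end{prop}

\begin{proof}
Consider two waves with the same $c$ and $d_2$, with $d_1\le\tilde d_1$ and $d_3\le\tilde d_3$, and with final sizes $L$ and $\tilde L$. If $L<\tilde L$, Lemma \ref{lem-comp} gives $H>\tilde H$ on $[0,1)$, contradicting (\ref{balance}). Hence $L\ge\tilde L$. When the diffusion rates coincide, symmetry gives $L=\tilde L$, and by Lemma \ref{lem-orbit} the waves are translates of each other.

To prove strict monotonicity, suppose that $L=\tilde L$. Apply Lemma \ref{lem-comp} with $\tilde L$ replaced by $L'>L$, and let $L'\downarrow L$. By continuous dependence,
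$$H\ge\tilde H,\qquad i\le\tilde i,\qquad s\le\tilde s,\qquad r\le\tilde r\qquad\text{on }[0,1).$$
Now (\ref{balance}) forces $H=\tilde H$. Hence $g=\tilde g$, and $i=\tilde i$ by (\ref{gi}). Since $h_S>0$ along the orbits, also $s=\tilde s$. The equation for $s$ in (\ref{usys}), together with $ds/du<0$, gives $\ep_1=\tilde\ep_1$. If $h_R<0$ for $S>0$, we obtain in the same way $r=\tilde r$ and $\ep_3=\tilde\ep_3$.

Finally, fix $\ell\in(L_*,L^*)$ and put $\sigma:=(k-\varphi(\ell))/2>0$. Choose $\eta\in(0,\g)$ such that $H_\ell(k-\eta,0,\g-\eta)<k-\sigma$, and take $a$ from (\ref{lin}). We claim that $L<\ell$ as soon as $\ep_1,\ep_3\ge k/(a\eta)$.

Suppose that $L\ge\ell$. Then $H(0)\le k-2\sigma$. On any interval $[0,b]\subset[0,1)$ where $H\le k-\sigma$ we have $g\ge\sigma u$, and so $i\ge au$. By (\ref{usys}) and the definition of $D$,
$$\Big|\frac{ds}{du}\Big|\le\frac{ku}{\ep_1au}\le\eta,\qquad \Big|\frac{dr}{du}\Big|\le\frac{\g u}{\ep_3au}\le\eta.$$
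Thus $H\le H_\ell(k-\eta,0,\g-\eta)<k-\sigma$ on $[0,b]$. By continuation $H<k-\sigma$ on $[0,1)$, contradicting (\ref{balance}). This proves the claim, and hence $L\to L_*$.
\end{proof}

Propositions \ref{exist}, \ref{nonex} and \ref{unique} prove Theorems \ref{thm1} and \ref{thm2}.

\section{Spreading of a localized outbreak}

We now prove Theorem \ref{thm3}. The strategy of comparing with a linear problem in a logarithmically shifted frame comes from Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR}. It was adapted to an equation without a comparison principle by Bouin, Henderson and Ryzhik \cite{BHR}. Here we use explicit barriers.

The function $\beta SI/N$, extended by zero at the origin, is globally Lipschitz on $[0,\infty)^3$. So the initial value problem has a unique global nonnegative solution that is bounded on finite time intervals. By the maximum principle $0<S\le\Sm$, and $I>0$ for $t>0$. Since $\beta SI/N\le\beta\Sm$, we also have
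$$I\le M:=\max\{\sup I_0,\ \beta\Sm/k\}.$$

After rescaling $x$ and $t$ we may assume that $d_2=\beta-k=1$. Then $m(t)=2t-\frac32\ln t$ and
$$\p_tI=\p_{xx}I+(1-V)I,\qquad V:=\beta(I+R)/N\in[0,\beta].$$
By reflection it suffices to treat $x>0$. Put $y=x-m(t)$ and $I=e^{-y-y^2/(4t)}w(y,t)$. A direct computation gives $\mathcal Mw+Vw=0$, where
$$\mathcal Mw:=w_t-w_{yy}+\frac{yw_y-w}{t}+\frac{3}{2t}w_y-\frac{3y}{4t^2}w.$$
We work in $Q_T:=\{t\ge T,\ 1\le y\le t^{3/4}\}$ with the functions
$$w_+:=(1-t^{-1/8})y+t^{-5/4}y^3,\qquad w_-:=(1+t^{-1/8})y-B\sqrt y-t^{-5/4}y^3.$$
The following lemma is verified in the Appendix.

\begin{lem}\label{lem-bar}
For large $T$ we have $\mathcal Mw_+\ge0$ in $Q_T$. Given $K,\eta>0$, there is $B\ge6$ such that, for large $T$, $\mathcal Mw_-+Ke^{-\eta y}w_-\le0$ at all points of $Q_T$ where $w_->0$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm3}]
We write $C$ for positive constants independent of $x$ and $t$.

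\emph{Upper bound.} Let $I_0$ vanish for $x\ge x_0>0$, and put $b:=\frac32\ln t+x_0$. Since $V\ge0$, comparison with the linear equation gives, for $x\ge x_0$,
\begin{equation}\label{gauss}
I\le Ct^{-1/2}e^{t-(x-x_0)^2/(4t)}\le Ct\,e^{-y-(y-b)^2/(4t)}.
\end{equation}
Take $T$ large. On $y=t^{3/4}$, (\ref{gauss}) gives $w\le Cte^{by/(2t)}\le Ct$, while $w_+\ge t$. On $y=1$ we have $w\le e^2M$ and $w_+\ge\frac12$. At $t=T$ the cross-section of $Q_T$ is compact and $w_+>0$ on it. As $\mathcal Mw\le0\le\mathcal Mw_+$, the maximum principle yields $w\le Cw_+$ in $Q_T$. Hence, in $Q_T$,
$$I\le Cye^{-y}(1+y^2/t)e^{-y^2/(4t)}\le Cye^{-y}.$$
For $y\ge t^{3/4}$ we have $y-b\ge y/2$, so (\ref{gauss}) gives $I\le Cte^{-\sqrt t/16}e^{-y}\le Ce^{-y}$. For $y\le1$ we use $I\le M$. This proves the upper bound.

\emph{Decay of $V$.} Let $\eta:=\frac12\min\{1,1/d_1,1/d_3\}$. The upper bound and $I\le M$ give $I\le Ce^{-\eta y}$ for all $y\in\R$ and $t\ge T$. The nonnegative functions $\Sm-S$ and $R$ vanish initially and satisfy
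$$(\p_t-d_1\p_{xx})(\Sm-S)\le\beta I,\qquad(\p_t-d_3\p_{xx})R=\g I.$$
For $t\le T$ we have $I\le Ce^{2t-\eta x}$ by comparison. So Duhamel's formula bounds both functions by $Ce^{-\eta x}$ at $t=T$. For $t\ge T$ we have $m'\ge1$, and therefore
$$(\p_t-d_j\p_{xx})e^{-\eta(x-m(t))}\ge\tfrac{\eta}{2}e^{-\eta(x-m(t))},\qquad j=1,3.$$
By the maximum principle, $\Sm-S$ and $R$ are at most $Ce^{-\eta y}$ for $t\ge T$. In particular $N\ge\Sm/2$ for large $y$. Since $V\le\beta$ everywhere, there is $K$ such that $V\le Ke^{-\eta y}$ for $t\ge T$.

\emph{Lower bound.} Take $B$ from Lemma \ref{lem-bar} and enlarge $T$ if necessary. Then $w_-\le0<w$ on $y=1$ and on $y=t^{3/4}$. Choose $\zeta>0$ with $w\ge\zeta w_-$ on the cross-section $t=T$. Wherever $\zeta w_->w$ we have $w_->0$, and hence $(\mathcal M+V)(\zeta w_--w)\le0$. The maximum principle gives $w\ge\zeta w_-$ in $Q_T$. For $16B^2\le y\le\sqrt t$ and $t$ large we have $w_-\ge y/2$ and $e^{-y^2/(4t)}\ge e^{-1/4}$. The lower bound follows.
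\end{proof}

\section{Discussion}

The condition $d_3<2d_2$ of \cite{WW} turns out to be a condition on the shape of the leading edge. The invariant set constructed there requires $R=O(e^{\l_0\xi})$ as $\xi\to-\infty$. By (\ref{deriv}) below and Theorem \ref{thm2}(ii), this bound is false when $d_3\l_0\ge c$. If $d_3>2d_2$, that happens for all $c$ close to $c^*$. The recovered individuals then run ahead of the infectives, but this changes neither the range of wave speeds nor the position of the front.

The rates $d_1$ and $d_3$ do affect the outcome of the epidemic, a possibility raised in \cite{WW}. By Theorem \ref{thm1}, greater mobility of either noninfective class leaves more individuals uninfected. When both classes move very fast, the final state approaches the herd immunity threshold.

Some questions are not settled here. Theorem \ref{thm3} fixes the position of the front and the size of its leading edge, but we have not proved that the solution converges to the unique wave of speed $c^*$. Lemma \ref{lem-comp} compares wave profiles only, and we know of no analogue for time-dependent solutions. We have not determined how $L$ varies with $c$ or $d_2$. Finally, the incidence $\beta SI/(S+I)$ of \cite{WWW} does not satisfy (H), and our uniqueness theorem does not apply to it.

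\section{Appendix}

\subsection{Proof of Lemma \ref{lem-D}}
\begin{proof}
Since $X_L-E=uv+o(u)$ and $\kappa\mu<\mu<\theta<k$, the solution lies in $D$ and has $\dot i>0$ near $-\infty$. On $\overline D$ we have $0<\Sm-kL\le S\le\Sm$, $I\ge0$ and $R\ge\Rm$. So the vector field is $C^1$ near the compact set $\overline D$, and $0<H\le h_0$ in $D$.

By (\ref{sys}), the inequalities $s>k(1-u)+g$ and $r>\g(1-u)$ say that $\dot s<0$ and $\dot r<0$. By (\ref{second}) and (\ref{iq}), as long as $X_L\in D$, the functions
$$u,\quad e^{\nu_0\tau}i,\quad e^{\nu_1\tau}q,\quad k-s,\quad \g-r,\quad -e^{\tau/\ep_1}\dot s,\quad -e^{\tau/\ep_3}\dot r$$
are positive and nondecreasing. None of them can vanish at a finite $\omega$. So $X_L$ can leave $D$ only through $u=1$, and then $\dot u=i>0$. This is (a).

If $\omega=\infty$, then $u$ increases to some $u_\infty\le1$, so $i$ is integrable. Hence $g$ has a limit. By $\ep_2\dot i+i=g$, the function $i$ has the same limit, which must be $0$. The last two equations of (\ref{sys}) then give the limits of $s$ and $r$. This is (b).

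Finally, (H) shows that
$$\dot H=L(-h_S\dot s+h_I\dot i+h_R\dot r)>0\quad\text{whenever }\dot i\le0.$$
At the first zero $\tau_1$ of $\dot i$ we have $\ddot i\le0$, so $H(\tau_1)\ge k$ by (\ref{second}). As $\dot H(\tau_1)>0$, we have $H>k$ just after $\tau_1$. While $H>k$, the function $e^{\tau/\ep_2}\dot i$ decreases strictly, so $\dot i<0$ and $H$ keeps increasing. Thus $H$ never returns to $k$ on $(\tau_1,\omega)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem-open}}
\begin{proof}
\emph{Openness.} The set $\mathcal O$ is open because the orbit crosses $u=1$ transversally.

Let $L\in\mathcal U$. Since $i\to0$, Lemma \ref{lem-D} shows that eventually $\dot i<0$ and $H$ is increasing and greater than $k$. As $g\to0$ and $u_\infty<1$, there is $\tau_2$ at which
$$\dot i<0,\qquad H>k,\qquad u+\frac{g}{H-k}<1.$$
For nearby values of $L$, the orbit stays in $D$ up to $\tau_2$ and satisfies the same inequalities there. By Lemma \ref{lem-D}, $H$ increases on $(\tau_2,\omega)$. So on this interval
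$$0<g(\tau)\le g(\tau_2)-(H(\tau_2)-k)(u(\tau)-u(\tau_2)).$$
This bounds $u$ by a constant less than $1$. Hence $\mathcal U$ is open.

\emph{Values near $L^*$ belong to $\mathcal O$.} Let $\eta:=k/(4h_0)<\frac14$ and $P:=\Sm-L(k(1-u)+g)$. In $D$ we have $0<S<P<\Sm$. Also $dP/du=LH$ and $P(0)=\Sm-kL$. For $u\le1-\eta$ we have $R\ge\g L_*\eta$, and so
$$H\le h(P,0,\g L_*\eta)\le CP$$
with $C$ independent of $L$. By Gronwall's inequality, $H\le C(\Sm-kL)e^{CL^*}$ for these $u$. If $L$ is close to $L^*$, this is at most $k/4$. Then $g\ge\frac34ku$ for $u\le1-\eta$. For $u\ge1-\eta$ we get
$$g\ge\tfrac34k(1-\eta)-h_0\eta\ge\tfrac{5}{16}k.$$
So $g$ cannot tend to zero as $\tau\to\infty$, and alternative (b) is impossible.

\emph{Values near $L_*$ belong to $\mathcal U$.} Let $L\downarrow L_*$, so that $\theta\to0$. The functions $H_L$ are uniformly Lipschitz on $[0,k]\times[0,2k]\times[0,\g]$. In $D$ we have $s<k$, $r<\g$ and $i<2g<2k$. Hence
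$$\frac{dg}{du}=k-H\le k-H_L(k,i,\g)\le\theta+2Cg.$$
Thus $g$ and $i$ are $O(\theta)$, uniformly on $(-\infty,\omega)$. By (\ref{second}), $|\dot s|\le h_0\sup i$ and $|\dot r|\le\g\sup i$. Then (\ref{sys}) gives
$$s=k(1-u)+O(\theta),\qquad r=\g(1-u)+O(\theta).$$
Consequently $H=\varphi(L_*(1-u))+o(1)$ uniformly. If the orbit reached $u=\frac12$ in $D$, then at that point
$$0<g=\int_0^{1/2}\big[k-\varphi(L_*(1-u))\big]\,du+o(1).$$
The integral is negative. So for $L$ close to $L_*$ the orbit does not reach $u=\frac12$, and $L\in\mathcal U$.
\end{proof}

\subsection{Proof of Lemma \ref{lem-apriori}}
\begin{proof}
The function $I\ge0$ solves a linear homogeneous equation of second order. Any zero would be a double zero, so $I>0$.

By (\ref{tw}), the functions $e^{-c\xi/d_1}S'$ and $e^{-c\xi/d_3}R'$ are monotone. Their limits at $+\infty$ must vanish, since $S$ and $R$ are bounded. Hence
\begin{equation}\label{deriv}
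S'(\xi)=-\frac1{d_1}\int_\xi^\infty e^{c(\xi-y)/d_1}hI\,dy\le0,\qquad R'(\xi)=\frac{\g}{d_3}\int_\xi^\infty e^{c(\xi-y)/d_3}I\,dy>0.
\end{equation}
It follows that $0\le h\le h_0$ along the wave, and that the closure of its range is a compact subset of $\Omega$. The same argument gives $I'=d_2^{-1}\int_\xi^\infty e^{c(\xi-y)/d_2}(h-k)I\,dy$. So all first and second derivatives are bounded.

The monotone functions $S$ and $R$ have limits at $\pm\infty$, and therefore $S',R'\to0$ there. Integrating the equation for $R$ shows that $I$ is integrable. Since $I'$ and $I''$ are bounded, $I$ and $I'$ tend to zero at $\pm\infty$. Put $L:=c^{-1}\int_\R I\,d\xi$. Integrating the three equations over $\R$ gives (\ref{final}).

By (H) and compactness, $h\le CS$ along the wave. The function $P:=S-d_1S'/c\ge S$ satisfies $P'=-hI/c\ge-CPI/c$. Therefore
$$S(+\infty)=P(+\infty)\ge\Sm e^{-CL}>0,$$
that is, $L<L^*$. It follows that $h>0$, so $S'<0$ by (\ref{deriv}), and then $h<h_0$ by (H). Since $\int_\R(h-k)I\,d\xi=0$, we conclude that $h_0>k$.

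Suppose finally that $L\le L_*$, so that $\varphi(L)\ge k$. By monotonicity,
$$h\ge h(\Sm-kL,\,I,\,\Rm+\g L)\ge k-CI.$$
Let $J(\xi):=\sup_{y\ge\xi}I(y)>0$. For $y\ge\xi$, integration of the equation for $I$ gives
$$cI(y)-d_2I'(y)=\int_y^\infty(k-h)I\le CJ(\xi)\int_\xi^\infty I.$$
Multiply by $e^{-cy/d_2}$ and integrate from any point of $[\xi,\infty)$ to $\infty$. This yields $cJ(\xi)\le CJ(\xi)\int_\xi^\infty I$, which is false for large $\xi$. Hence $L>L_*$.
\end{proof}

\subsection{Proof of Lemma \ref{lem-bar}}
\begin{proof}
In $Q_T$ we have $\p_yw_+\ge0$ and $3y/(4t^2)\le t^{-5/4}$. Therefore
$$\mathcal Mw_+\ge\Big(\tfrac18t^{-9/8}-7t^{-5/4}\Big)y+\Big(\tfrac34t^{-9/4}-t^{-5/2}\Big)y^3,$$
which is nonnegative for large $t$.

Choose $B\ge6$ such that $2Kye^{-\eta y}\le\frac B8y^{-3/2}$ for all $y\ge1$. We have
$$\p_tw_--\p_{yy}w_-+\frac{y\p_yw_--w_-}{t}=-\tfrac18t^{-9/8}y+6t^{-5/4}y-\tfrac34t^{-9/4}y^3-\frac B4y^{-3/2}+\frac{B\sqrt y}{2t}.$$
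Moreover $\frac{3}{2t}\p_yw_-\le\frac3t\le\frac{B\sqrt y}{2t}$ and $w_-\le2y$. So, where $w_->0$,
$$\mathcal Mw_-+Ke^{-\eta y}w_-\le-\tfrac18t^{-9/8}y+6t^{-5/4}y-\frac B8y^{-3/2}+\frac{B\sqrt y}{t}.$$
If $y^2\le t/8$, then $\sqrt y/t\le\frac18y^{-3/2}$. Otherwise $\sqrt y/t\le2t^{-5/4}y$. In both cases the right-hand side is at most $\big[-\frac18t^{-9/8}+(6+2B)t^{-5/4}\big]y$, which is negative for large $t$.
\end{proof}

\end{document}
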